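\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}

\begin{document}

\title[A Lyapunov Functional for Transonic Shocks]{A Lyapunov Functional
for Steady Transonic Euler Shocks in Quasi-One-Dimensional Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rauch, Xie and Xin that a steady
transonic shock standing where a nozzle widens is exponentially stable,
whatever the slope of the nozzle and the strength of the shock. With the
mass flux and the Bernoulli function as unknowns, one explicit functional
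satisfies $E'\le -2\lambda E$ along small solutions of the nonlinear problem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The density $\rho$ and the velocity $u$ of an isentropic gas in a nozzle
of cross-section $a(x)$, $l\le x\le L$, obey
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=-\frac{a'}{a}\rho u,\qquad
(\rho u)_t+(\rho u^2+p(\rho))_x=-\frac{a'}{a}\rho u^2 .
\end{equation}
Throughout, $a$ and $p$ are smooth and positive, $p'>0$, $p''\ge0$, and
$c=\sqrt{p'(\rho)}$. The gas moves to the right. It is \emph{supersonic}
where $u>c$ and \emph{subsonic} where $0<u<c$. We write $[f]$ for the right
limit of $f$ at a discontinuity minus its left limit.

\begin{defn}
A \emph{steady transonic shock} at $x_0\in(l,L)$ consists of two smooth
time-independent solutions of \eqref{euler} with positive density, a
supersonic one $(\bar\rho_-,\bar u_-)$ on $I_-=[l,x_0]$ and a subsonic one
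$(\bar\rho_+,\bar u_+)$ on $I_+=[x_0,L]$, such that
$[\bar\rho\bar u]=[\bar\rho\bar u^2+p(\bar\rho)]=0$ at $x_0$.
\end{defn}

Since $\rho^2p'(\rho)$ is increasing, such a shock has
\begin{equation}\label{entropy}
\bar\rho_-(x_0)<\bar\rho_+(x_0),\qquad \bar u_-(x_0)>\bar u_+(x_0).
\end{equation}
Each branch continues as a steady solution a little beyond $x_0$, and we
keep the same name for the continuation.

Steady shocks are constructed in \cite{EGM,LiuARMA}. For weak shocks and
slowly varying $a$, Liu \cite{LiuCMP} showed that the sign of $a'(x_0)$
decides their stability. Xin and Yin \cite{XY} treated piecewise smooth
symmetric flows under restrictions of the same type. Rauch, Xie and Xin
\cite{RXX} removed the restrictions. Their proof, modelled on \cite{LRXX},
starts from an energy identity that dissipates only at the boundary. An
observability inequality and a compactness and spectral argument give
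linear decay. High derivatives are then bounded with a corrected unknown,
and low derivatives are compared with linear solutions on successive time
intervals.

Ohnawa and Suzuki \cite{OS} recently proved stability under small $H^2$
perturbations for flows with subsonic inflow and a sonic throat, a
configuration not considered here. They avoid the spectral argument by
combining energy estimates with the method of characteristics and with
weights in time. For the full Euler system, characteristics are used in
\cite{DZ} and, under a smallness condition on $a'/a$, in \cite{QWYZ}.
The purpose of this paper is to derive the theorem of \cite{RXX} from a
single differential inequality.

Fix a steady transonic shock and impose its boundary values,
\begin{equation}\label{bc}
(\rho,u)(t,l)=(\bar\rho_-,\bar u_-)(l),\qquad \rho(t,L)=\bar\rho_+(L).
\end{equation}
We look for a solution of \eqref{euler}, \eqref{bc} equal to $(\rho_-,u_-)$
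to the left of a curve $x=s(t)$ and to $(\rho_+,u_+)$ to its right, with the
Rankine--Hugoniot conditions
\begin{equation}\label{RH}
[\rho u]=[\rho]\,\dot s,\qquad [\rho u^2+p]=[\rho u]\,\dot s .
\end{equation}
The initial data are $s(0)=\tilde x_0$ and
$(\rho_\pm,u_\pm)(0,\cdot)=(\rho_{0\pm},u_{0\pm})$. The equations
\eqref{euler} and $\dot s=[\rho u]/[\rho]$ formally determine the time
derivatives at $t=0$. The data are \emph{compatible to order $r$} if these
derivatives satisfy \eqref{bc} and $[\rho u^2+p][\rho]=[\rho u]^2$,
differentiated $j$ times along the respective boundary, for $0\le j\le r$.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{widen}
a'(x_0)>0,
\end{equation}
and let $n\ge2$ be an integer. There are positive constants
$\ep_0,C,\lambda,T_0$ with the following property. Let the initial data be
$C^{n+1}$ on $[l,\tilde x_0]$ and on $[\tilde x_0,L]$, be compatible to
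order $n+1$, and satisfy, for some $\ep\le\ep_0$,
\begin{multline}\label{data}
|\tilde x_0-x_0|
+\|(\rho_{0-},u_{0-})-(\bar\rho_-,\bar u_-)\|_{H^n(l,\tilde x_0)}\\
+\|(\rho_{0+},u_{0+})-(\bar\rho_+,\bar u_+)\|_{H^n(\tilde x_0,L)}\le\ep .
\end{multline}
Then \eqref{euler}, \eqref{bc}, \eqref{RH} has a unique piecewise $C^{n+1}$
solution for $t\ge0$ with a single transonic shock $s(t)\in(l,L)$. The Lax
inequalities
\begin{equation}\label{lax}
u_--c_->\dot s>u_+-c_+,\qquad u_++c_+>\dot s
\end{equation}
hold on the shock, $(\rho_-,u_-)=(\bar\rho_-,\bar u_-)$ for $t>T_0$, and
for all $t\ge0$
\begin{equation}\label{decay}
\|(\rho_+,u_+)(t)-(\bar\rho_+,\bar u_+)\|_{H^n(s(t),L)}
+\sum_{j=0}^n\big|\p_t^j(s(t)-x_0)\big|\le C\ep e^{-\lambda t}.
\end{equation}
\end{thm}

\begin{rmk}
The main theorem of \cite{RXX} assumes \eqref{widen}, smallness in
$H^{k+2}$ and compatibility of order $k+2$, with $k\ge15$. It has the same
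conclusions, except that \eqref{decay} is asserted for the $W^{k-7,\infty}$
norm and for $j\le k-6$. Since $H^{k+2}\subset C^{k+1}$ and
$H^k\subset W^{k-1,\infty}$, it follows from Theorem~\ref{main} with $n=k$.
\end{rmk}

\begin{rmk}
The ingredients of our functional are known. Its principal part is the
energy of \cite{RXX}, written in variables in which the energy flux is the
product familiar from acoustics \cite{Morfey}. To it we add a small
multiple of a sideways energy, in the spirit of Rauch and Taylor \cite{RT}.
Exponentially weighted Lyapunov functionals, applied to a solution and its
time derivatives, are a standard tool of boundary control \cite{CBA,BC}.
See \cite{BC17,HS} for nonuniform smooth flows and \cite{BCHS} for the
feedback stabilization of a hydraulic jump. A spatial weight in the
supersonic region is also used in \cite{OS}.

What we contribute is the combination \eqref{G}. It is dissipative at each
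instant, in the interior, at the boundaries and in the shock position. So
it applies directly to the nonlinear problem, at every order and from $t=0$
on. The decay estimate needs no spectral theory, observability inequality,
characteristics, corrected unknown or comparison solution.
\end{rmk}

In Section~2 we change the unknowns and fix the shock. Section~3 constructs
the functional and deduces Theorem~\ref{main}. The only result we quote is
local existence and uniqueness, Proposition~\ref{local}.

\section{Transformation of the Problem}

Let $h$ be the enthalpy, $h'=p'/\rho$, and introduce the mass flux and the
Bernoulli function
\[
M=a\rho u,\qquad B=\tfrac12u^2+h(\rho).
\]
Away from the shock, \eqref{euler} reads $(a\rho)_t+M_x=0$, $u_t+B_x=0$.
Hence $M$ and $B$ take constant values $\bar M$ and $\bar B_\pm$ on the
steady branches. On the two sides of the shock we use the unknown
\[
U=(U_1,U_2)=(M-\bar M,\;B-\bar B_\pm).
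\]
The Jacobian $\p(M,B)/\p(\rho,u)=a(u^2-c^2)$ vanishes on neither branch.
Near each branch, therefore, $(\rho,u)$ is a smooth function of $(x,U)$
which reduces to that branch at $U=0$. From $M_t=u(a\rho)_t+a\rho u_t$ and
$B_t=uu_t+c^2\rho_t/\rho$ we get a system without source terms,
\[
U_t+(u\,\Id+c\,JD)\,U_x=0,
\]
where
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
D=\begin{pmatrix}1/Z&0\\0&Z\end{pmatrix},\qquad Z=\frac{a\rho}{c}.
\]

Put $\s=s-x_0$. Let $\theta$ be affine on each of $I_\pm$, with
$\theta(l)=\theta(L)=0$ and $\theta(x_0)=1$. The substitution
$x=y+\theta(y)\s(t)$ places the shock at $y=x_0$, and on each of $I_\pm$
\begin{equation}\label{eq}
U_t+\cA U_y=0,\qquad
\cA=\frac{v\,\Id+c\,JD}{1+\theta'\s},\qquad v=u-\theta\dot\s .
\end{equation}
Here $\cA$ is a smooth function of $y\in I_\pm$ and of
$W=(U,\s,\dot\s)$ near $0$. A bar will denote the value at $W=0$.

We write $U^-,U^+,U^L$ for the traces at $y=x_0-$, $x_0+$, $L$. Dividing
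out $\dot s$, we put \eqref{RH} in the form
\[
\dot\s=\frac{[M]}{a[\rho]},\qquad [P]=\frac{[M]^2}{a^2[\rho]},
\qquad\text{where } P=\rho u^2+p,\quad [M]=U_1^+-U_1^- .
\]
As a function of $(x,M,B)$, the momentum flux $P$ satisfies
\[
dP=u\,d(\rho u)+\rho\,dB
=\frac ua\,dM+\rho\,dB-\frac{a'}{a^2}\,uM\,dx .
\]
At the exit, \eqref{bc} gives $U_2=(M^2-\bar M^2)/(2a^2\bar\rho_+^2)$.
Expanding these three relations about the steady shock, and dividing the
one for $[P]$ by $\bar\rho_+(x_0)$, we find
\begin{equation}\label{B}
\begin{aligned}
\mu\dot\s&=U_1^+-U_1^-+\Gamma_1(U^-,U^+,\s),\\
U_2^++\beta_0U_1^++\kappa\s&=b\cdot U^-+\Gamma_2(U^-,U^+,\s),\\
U_2^L-\beta_LU_1^L&=\Gamma_3(U^L),\qquad\qquad U(t,l)=0 .
\end{aligned}
\end{equation}
The function $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ of $z=(U^-,U^+,U^L,\s)$
is smooth, with $\Gamma(0)=0$ and $\Gamma'(0)=0$. The vector $b$ is
constant, $\beta_0$ and $\beta_L$ are the values of $\bar u_+/(a\bar\rho_+)$
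at $x_0$ and $L$, and
\[
\mu=a\,(\bar\rho_+-\bar\rho_-)\Big|_{x_0},\qquad
\kappa=\frac{a'}{a}\,\bar u_+(\bar u_--\bar u_+)\Big|_{x_0}.
\]
By \eqref{entropy} and \eqref{widen},
\begin{equation}\label{signs}
\beta_0,\ \beta_L,\ \mu,\ \kappa>0 .
\end{equation}
The sign of $\kappa$ is our only use of \eqref{widen}.

The matrix $\cA$ has the eigenvalues $(v\pm c)/(1+\theta'\s)$, and the
corresponding characteristic components of a vector $V$ are
$w_\pm=V_1\pm ZV_2$. For small $W$, both families enter $I_-$ at $l$ and
leave it at $x_0$. The family $w_-$ leaves $I_+$ at $x_0$, and $w_+$ leaves
it at $L$. Since $1+\beta_0Z$ and $1+\beta_LZ$ are positive,
\begin{equation}\label{lop}
|V|\le C\big(|w_-|+|V_2+\beta_0V_1|\big),\qquad
|V|\le C\big(|w_+|+|V_2-\beta_LV_1|\big).
\end{equation}
Thus the boundaries are noncharacteristic, and \eqref{B} determines the
shock speed and the entering components from the leaving ones and $\s$.
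These are the hypotheses of the local theory of Li and Yu, on which
\cite{RXX} also relies. For our problem it gives the following.

\begin{prop}[\cite{LY}]\label{local}
Let $r\ge2$. Suppose that the data are $C^r$ on each side of the
discontinuity and compatible to order $r$, and that
$|\s(0)|+\|U(0)\|_{L^\infty}$ is below a fixed small constant. Then
\eqref{euler}, \eqref{bc}, \eqref{RH} has a piecewise $C^r$ solution with
one shock $s\in C^{r+1}$ on a time interval whose length depends only on
$r$ and on a bound for the $C^r$ norms of the data. It is unique among
piecewise $C^1$ solutions with one shock.
\end{prop}

\section{Proof of the Main Theorem}

From now on $(U,\s)$ is a solution of the class given by
Proposition~\ref{local} with $r=n+1$. Integrals and the $L^2$ norm
$\|\cdot\|$ are taken over both intervals $I_\pm$. Set
\[
N(t)=\sum_{i+j\le n}\|\p_t^j\p_y^iU(t)\|+\sum_{j\le n}|\s^{(j)}(t)| .
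\]
We work where $N\le\delta$. The number $\delta\le1$ will be decreased
finitely many times, and constants depend only on the steady shock and on
$n$. By Sobolev's inequality, for derivatives $\p^\alpha$ in $(t,y)$,
\begin{equation}\label{sob}
\|\p^\alpha W\|_{L^\infty}\le CN\qquad\text{for } |\alpha|\le n-1 .
\end{equation}

\subsection{Linear Estimate}
Let $(V,\tau)$ be a $C^1$ solution of
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&V_t+\cA V_y=F,\qquad V(t,l)=0,\\
&\mu\dot\tau=V_1^+-V_1^-+g_1,\\
&V_2^++\beta_0V_1^++\kappa\tau=b\cdot V^-+g_2,\\
&V_2^L-\beta_LV_1^L=g_3 .
\end{aligned}\right.
\end{equation}
The matrices $\cA$ and $D$ are always evaluated on the nonlinear solution.
For positive constants $K,\eta,\Lambda$ define
\begin{equation}\label{G}
G=\begin{cases}
\Lambda e^{-Ky}D&\text{on } I_-,\\
J-\eta e^{Ky}D&\text{on } I_+,
\end{cases}
\qquad Q=G\cA^{-1},
\end{equation}
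and
\begin{align*}
\cE(V,\tau)&=\int V\cdot QV\,dy+\mu\kappa\,\tau^2,\\
\cR(V,\tau)&=\|V\|^2+|V^-|^2+|V^+|^2+|V^L|^2+\tau^2+\dot\tau^2 .
\end{align*}

\begin{lem}\label{key}
One can choose $K,\eta,\Lambda$ and $\delta,\gamma,C>0$ so that, whenever
$N\le\delta$, the functional $\cE(V,\tau)$ is uniformly equivalent to
$\|V\|^2+\tau^2$ and
\begin{equation}\label{keyineq}
\frac{d}{dt}\cE(V,\tau)+\gamma\,\cR(V,\tau)\le C\big(\|F\|^2+|g|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Step 1. The identity. From $J^2=\Id$ and $DJD=J$ we obtain
\[
J\cA^{-1}=(1+\theta'\s)\frac{cD-vJ}{c^2-v^2},\qquad
D\cA^{-1}=(1+\theta'\s)\frac{vD-cJ}{v^2-c^2}.
\]
Both matrices are symmetric, and hence so is $Q$. Because $-D\le J\le D$,
the first is positive definite if $|v|<c$ and the second if $v>c$.
Consequently $\bar Q>0$ on $I_-$, and $\bar Q>0$ on $I_+$ if $\eta$ is small
for the given $K$. The scalar product of the equation in \eqref{lin} with
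$2QV$ is
\begin{equation}\label{id}
\p_t(V\cdot QV)+\p_y(V\cdot GV)=V\cdot(Q_t+G_y)V+2V\cdot QF .
\end{equation}
Integration gives
\begin{equation}\label{intid}
\begin{aligned}
\frac{d}{dt}\cE={}&\int V\cdot G_yV\,dy-V^L\cdot GV^L
+\big(V^+\cdot GV^++2\mu\kappa\tau\dot\tau\big)-V^-\cdot GV^-\\
&+\int\big(V\cdot Q_tV+2V\cdot QF\big)\,dy .
\end{aligned}
\end{equation}
In Steps 2--4 we estimate the first line with $\bar G$ in place of $G$.

Step 2. The interior. Take $K=1+\max|\bar Z'/\bar Z|$. Then
$\pm\bar D'\le(K-1)\bar D$, so
\[
\bar G'\le-\Lambda e^{-Ky}\bar D\quad\text{on } I_-,\qquad
\bar G'\le-\eta e^{Ky}\bar D\quad\text{on } I_+ .
\]

Step 3. The exit. Squaring the last condition in \eqref{lin} gives
\[
-V^L\cdot JV^L=-2V_1^LV_2^L
=-\beta_L(V_1^L)^2-\beta_L^{-1}(V_2^L)^2+\beta_L^{-1}g_3^2 .
\]
Fix $\eta>0$ so small that $\bar Q>0$ and, for some $\gamma_1>0$,
\[
-V^L\cdot\bar GV^L\le-\gamma_1|V^L|^2+C|g|^2 .
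\]

Step 4. The shock. With $\omega=|V^-|+|g|$, the two shock conditions in
\eqref{lin} say that
\[
\mu\dot\tau=V_1^++O(\omega),\qquad
V_2^+=-\beta_0V_1^+-\kappa\tau+O(\omega).
\]
By \eqref{signs} they imply $|\tau|+|\dot\tau|\le C(|V^+|+\omega)$. They
also show that the terms $\pm2\kappa\tau V_1^+$ cancel in the sum
\[
V^+\cdot JV^++2\mu\kappa\tau\dot\tau
=-2\beta_0(V_1^+)^2+O\big(\omega(|V^+|+\omega)\big).
\]
The remaining part of $\bar G$ contributes the negative definite form
$-\eta e^{Kx_0}V^+\cdot\bar DV^+$. By Cauchy's inequality,
\[
V^+\cdot\bar GV^++2\mu\kappa\tau\dot\tau
\le-\gamma_2\big(|V^+|^2+\tau^2+\dot\tau^2\big)+C_1\big(|V^-|^2+|g|^2\big),
\]
where $\gamma_2>0$ and $C_1$ do not depend on $\Lambda$. Now fix $\Lambda$
so large that $V^-\cdot\bar GV^-\ge(C_1+1)|V^-|^2$.

Step 5. Conclusion. By Steps 2--4, the first line of \eqref{intid}, with
$\bar G$ for $G$, is at most $-3\gamma\cR+C|g|^2$ for some $\gamma>0$. The
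matrices $G$ and $Q$ are smooth functions of $(y,W)$. Since $n\ge2$,
\eqref{sob} shows that $G-\bar G$, $G_y-\bar G'$, $Q-\bar Q$ and $Q_t$ are
uniformly $O(N)$. Therefore
\[
\frac{d}{dt}\cE\le-3\gamma\cR+CN\cR+C\|V\|\|F\|+C|g|^2 .
\]
For small $\delta$ this gives \eqref{keyineq}. The asserted equivalence
follows from $\bar Q>0$ and $\mu\kappa>0$.
\end{proof}

\subsection{Uniform A Priori Estimates}

\begin{prop}\label{apriori}
There are $\delta,\lambda>0$ and $C_0\ge1$ such that, if $N\le\delta$ on
$[0,T)$, then $N(t)\le C_0e^{-\lambda t}N(0)$ on $[0,T)$.
\end{prop}

\begin{proof}
For $0\le j\le n$, the pair $(V,\tau)=(\p_t^jU,\s^{(j)})$ solves
\eqref{lin} with
\[
F=F_j=-\sum_{i=1}^j\binom ji(\p_t^i\cA)\,\p_t^{j-i}U_y,\qquad
g=\p_t^j\,\Gamma(z).
\]
Let $E$ and $R$ be the sums over $0\le j\le n$ of
$\cE(\p_t^jU,\s^{(j)})$ and $\cR(\p_t^jU,\s^{(j)})$.

Step 1. Time derivatives control all derivatives. By \eqref{eq},
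\begin{equation}\label{trade}
\p_t^j\p_y^iU=-\p_t^j\p_y^{i-1}\big(\cA^{-1}U_t\big),\qquad i\ge1 .
\end{equation}
If $i+j\le n$, at most $n-1$ derivatives fall on $\cA^{-1}$, and the result
is bounded by \eqref{sob}. So the $L^2$ norm of \eqref{trade} is bounded by
those of derivatives of $U$ of order at most $n$ with fewer than $i$
factors $\p_y$. Induction on $i$ and Lemma~\ref{key} give
\begin{equation}\label{equiv}
C^{-1}N^2\le E\le CN^2,\qquad
N^2+|\s^{(n+1)}|^2+|z^{(n)}|^2\le CR .
\end{equation}

Step 2. The errors are quadratic. By the chain rule, each term of $F_j$ is
a bounded coefficient times a product of at least two derivatives of $W$.
Their orders are at most $j$ and add up to $j+1$. As $n+1<2n$, at most one
factor has order $n$. Estimate a factor of highest order in $L^2$ and the
others by \eqref{sob}. This yields
\[
\|F_j\|\le CN\big(N+|\s^{(n+1)}|\big).
\]
Since $\Gamma$ vanishes to second order at $0$, each term of
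$\p_t^j\Gamma(z)$ is a bounded coefficient times a product of at least two
components of $z,\dot z,\dots,z^{(j)}$, of total order $j$. Again at most
one factor has order $n$, so
\[
|\p_t^j\Gamma(z)|\le CN\big(N+|z^{(n)}|\big).
\]

Step 3. Summation. Adding the inequalities \eqref{keyineq} and using
\eqref{equiv},
\[
E'+\gamma R\le CN^2R .
\]
If $C\delta^2\le\gamma/2$, then $E'\le-\gamma R/2\le-2\lambda E$ for some
$\lambda>0$. The proposition follows from \eqref{equiv}.
\end{proof}

\subsection{Global Existence and Decay}
To reapply Proposition~\ref{local} we need the classical fact that higher
derivatives cannot blow up before first derivatives do. We include the
usual proof.

\begin{lem}\label{cont}
If $\delta$ is small and $N\le\delta$ on a finite interval $[0,T)$, then
the derivatives of $U$ of order at most $n+1$ are bounded on $[0,T)$.
\end{lem}

\begin{proof}
In this proof constants may depend on the solution. Derivatives of order
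at most $1$ are bounded by \eqref{sob}. Let $2\le j\le n+1$, and assume that
those of order less than $j$ are bounded. By the first line of \eqref{B},
the same is true for $W$. Put $V=\p_t^jU$ and
$m(t)=1+\sup_{t'\le t}\|V(t')\|_{L^\infty}$.

By \eqref{B} and \eqref{trade}, all derivatives of $W$ of order $j$ are
$O(m)$. Each term of $F_j$ contains at most one of them, so $F_j=O(m)$.
Hence $w_\pm=V_1\pm ZV_2$ changes at a rate $O(m)$ along its
characteristics. For $j=n+1$ this is meant in integrated form, and is
obtained by taking difference quotients of $\p_t^nU$ in $t$. Moreover
$\p_t^j\Gamma(z)=\Gamma'(z)z^{(j)}+O(1)$ with $\Gamma'(z)=O(\delta)$, so
\eqref{B} and \eqref{lop} give
\[
|V^+|\le C\big(1+|w_-(t,x_0+)|+|V^-|\big),\qquad
|V^L|\le C\big(1+|w_+(t,L)|\big).
\]

Follow the characteristics back from time $t$ to time $t_0$, where $t-t_0$
is less than the least time needed to cross $I_+$. In $I_-$ they reach
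either time $t_0$ or the line $y=l$, where $V=0$. In $I_+$ they reflect at
most once. Thus $m(t)\le Cm(t_0)+C\int_{t_0}^tm$. Gronwall's inequality on
finitely many such intervals bounds $m$, and the induction proceeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Step 1. The initial norm. On each side of the shock, $U$ and
$(\rho,u)-(\bar\rho_\pm,\bar u_\pm)$ are smooth functions of $x$ and of one
another, and they vanish together. The map $y\mapsto x$ is affine on each
side, with slope near $1$. So the $H^n$ norms of the two perturbations are
equivalent as long as they are small. In particular, \eqref{data} gives the
case $j=0$ of
\[
\|\p_t^jU(0)\|_{H^{n-j}}+|\s^{(j)}(0)|\le C\ep,\qquad 0\le j\le n .
\]
Suppose this holds up to some $j<n$. The first line of \eqref{B},
differentiated $j$ times, gives $|\s^{(j+1)}(0)|\le C\ep$. In the
$H^{n-j-1}$ norm of $\p_t^{j+1}U=-\p_t^j(\cA U_y)$, the matrix $\cA$ carries
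at most $n-1$ derivatives, at most $j$ of them in $t$, so these
coefficients are bounded. This proves the case $j+1$. Hence
$N(0)\le C_2\ep$.

Step 2. Continuation. Choose $\ep_0$ with $C_0C_2\ep_0\le\delta/2$. Let
$T^*>0$ be the supremum of the times up to which a piecewise $C^{n+1}$
solution exists with $N\le\delta$. By Proposition~\ref{apriori},
\begin{equation}\label{final}
N(t)\le C_0C_2\,\ep e^{-\lambda t}\le\delta/2\qquad\text{on }[0,T^*).
\end{equation}
Suppose $T^*<\infty$. By Lemma~\ref{cont}, Proposition~\ref{local} applied
at a time close to $T^*$ extends the solution past $T^*$. By continuity,
$N<\delta$ for a while longer, which is a contradiction. So the solution
is global. It is unique by Proposition~\ref{local}, and \eqref{final} gives
\eqref{decay}. The inequalities \eqref{lax}, $l<s<L$, $u_->c_-$ and
$0<u_+<c_+$ are strict for the steady shock, so they persist when $\delta$
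is small.

Step 3. The supersonic region. On $I_-$ apply \eqref{id} with $V=U$, $F=0$
and $G=e^{-Ky}D$, where $K>0$ is now arbitrary (compare \cite{CN}). Choose
$\nu>0$ with $D\ge\nu D\cA^{-1}$. Then
\[
Q_t+G_y=e^{-Ky}\big((D\cA^{-1})_t+D_y-KD\big)\le(C-\nu K)\,Q,
\]
with $C$ and $\nu$ independent of $K$. The flux $U\cdot GU$ is zero at $l$
and nonnegative at $x_0$. Gronwall's inequality gives
\[
\|U(t)\|^2_{L^2(I_-)}\le Ce^{Ct}\,e^{K(x_0-l-\nu t)}\,\|U(0)\|^2_{L^2(I_-)} .
\]
Letting $K\to\infty$, we conclude that $U=0$ on $I_-$ for
$t>T_0=(x_0-l)/\nu$. That is, $(\rho_-,u_-)=(\bar\rho_-,\bar u_-)$ for
$t>T_0$.
\end{proof}

\end{document}
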